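# Virtual homological torsion from two retractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sun's theorem that every finite abelian group is a direct summand of the torsion in the first homology of some finite cover of any given closed hyperbolic 3-manifold. We retract a finite cover onto an arbitrary quasi-Fuchsian surface and pull back a curve. This produces a second quasi-Fuchsian surface, whose group meets the first in a cyclic subgroup. All the torsion then comes from explicit covers of two surfaces glued along a circle.

## 1. Introduction

Homology has integer coefficients throughout.

**Theorem.** *Let $M$ be a closed hyperbolic 3-manifold and $A$ a finite abelian group. Then $M$ has a finite cover $N$ such that $A$ is a direct summand of $\operatorname{Tor}H_1(N)$.*

*More precisely, $M$ has a finite cover $M_0$, independent of $A$, such that for $A=\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_k$ (with $k,n_i\ge1$) one can take $N$ to be a cover of $M_0$ of degree $2(n_1+\dots+n_k)$.*

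**Previous proofs.** The first statement is due to Sun [Su, Theorem 1.5]. For each $n$, he finds a closed geodesic with holonomy close to $2\pi/n$. He then reruns the Kahn–Markovic good pants construction so that the surface contains the $n$-th power of this geodesic. Long estimates show that the resulting 2-complex is $\pi_1$-injective and quasiconvex, and a virtual retraction transfers its torsion to a finite cover. The statement also follows from the virtual 1-domination theorem of Liu and Sun [LS], which needs a more elaborate good pants construction.

The simplest proof I know of is that of Chu and Groves [CG]. It also covers cusped and mixed manifolds, which we do not treat. They keep Sun's complex, but shorten his estimates using separability in surface groups and the local-to-global principle. They still need:

1. a counting theorem for closed geodesics with prescribed length and holonomy;
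2. the details of the Kahn–Wright construction [KW], to make a prescribed curve a cuff;
3. a comparison of good and perfect assemblies, to bound the angles between sheets;
4. an induction with the Klein–Maskit theorem, to reach noncyclic $A$.

**What is new.** Our proof needs none of these four steps. It starts from any quasi-Fuchsian surface, with no control on its geometry, and one 2-complex serves for every $A$. The new observation is Lemma 1: pulling back a curve under a retraction gives two quasi-Fuchsian subgroups with infinite cyclic intersection. The inputs we add to those of [CG] are the classical facts (F3) and (F4) below. Good pants enter only through the statements of the theorems of Kahn–Markovic and Agol, on which the earlier proofs also rest.

The remaining ideas have precedents. The final retraction is the one in [Su], where it is credited to Agol and Friedl. Baker and Cooper [BC] used a combination theorem to obtain books of $I$-bundles from non-embedded surfaces. Ascari and Fruchter [AF, §4] showed that branched surfaces have arbitrary virtual torsion. Lemma 3 is an explicit instance of this, which we prove directly.

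## 2. Standard facts

A *surface group* is the fundamental group of a closed orientable surface of genus at least 2. The group $\pi_1M$ is word-hyperbolic. A subgroup is quasiconvex if and only if it is finitely generated and undistorted [BH, III.Γ.3.6]. For a surface subgroup, this is the same as being quasi-Fuchsian.

**(F1) Virtual retractions** (Agol [Ag], with [BW] and [HW, §§6–7]). The group $\pi_1M$ has a finite-index subgroup $\Gamma$ such that every quasiconvex subgroup of $\Gamma$ is a retract of a finite-index subgroup of $\Gamma$.

This property passes to finite-index subgroups of $\Gamma$, by restricting the retractions. We fix such a $\Gamma$ with $\mathbb H^3/\Gamma$ orientable.

**(F2) Surface subgroups** (Kahn–Markovic [KM, Theorem 1.1]). The group $\Gamma$ contains a quasiconvex surface subgroup.

**(F3) The surface dichotomy** (Thurston [Th, Chapter 9], Bonahon [Bo]). A surface subgroup of $\Gamma$ that is not quasiconvex is a virtual fibre. In particular, it has a finite-index subgroup that is normal in a finite-index subgroup of $\Gamma$.

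**(F4) Incompressible preimages** (a consequence of the loop theorem; see [He, Lemma 6.5]). Let $W$ be a closed orientable 3-manifold, $S$ a closed orientable surface of genus at least 2, and $\gamma\subset S$ an essential simple closed curve. Every map $W\to S$ is homotopic to a map $r$, transverse to $\gamma$, such that each component of $r^{-1}(\gamma)$ is $\pi_1$-injective in $W$.

**(F5) Separability in surface groups** (Scott [Sc]). Let $c\neq1$ be an element of a surface group $\pi_1S$, and let $E\subset\pi_1S\setminus\langle c\rangle$ be finite. There is a finite cover $S'\to S$ such that $\pi_1S'$ contains $c$ and misses $E$, and $c$ is represented by a simple loop in $S'$.

**(F6) Ping-pong** (Gitik [Gi]). Let $P,Q\le\Gamma$ be quasiconvex and put $C=P\cap Q$. There is a finite set $E\subset(P\cup Q)\setminus C$ with the following property. If $P'\le P$ and $Q'\le Q$ have finite index, contain $C$ and miss $E$, then the natural map $P'*_CQ'\to\Gamma$ is injective and has quasiconvex image.

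For completeness, the appendix proves (F6) in this form.

## 3. The proof

### Two surface groups with cyclic intersection

**Lemma 1.** *There are quasiconvex surface subgroups $P,Q\le\Gamma$ with $P\cap Q=\langle c\rangle$, where $c$ is nonzero in both $H_1(P)$ and $H_1(Q)$.*

*Proof.* By (F2) and (F1), some finite-index subgroup $G\le\Gamma$ retracts onto a quasiconvex surface subgroup $\pi_1S$. Put $W=\mathbb H^3/G$. Since $S$ and $W$ are aspherical, the inclusion and the retraction are induced by maps
$$S\xrightarrow{\ f\ }W\xrightarrow{\ r\ }S,\qquad rf\simeq\mathrm{id}_S .$$

Fix a nonseparating simple closed curve $\gamma\subset S$. Homotope $r$ as in (F4), and then perturb $f$ to be transverse to the surface $r^{-1}(\gamma)$. Now $rf$ is transverse to $\gamma$ and homotopic to the identity, so the 1-manifold $(rf)^{-1}(\gamma)$ is homologous to $\gamma$. Hence one of its components, $\alpha$, is essential in $S$. Let $\Sigma$ be the component of $r^{-1}(\gamma)$ that contains $f(\alpha)$.

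Choose $x\in\alpha$ and identify $G$ with $\pi_1(W,f(x))$. Define subgroups of $G$ by
$$P=f_*\pi_1(S,x),\qquad Q=\pi_1(\Sigma,f(x)).$$
The group $P$ is conjugate to the surface subgroup we started with, so it is quasiconvex.

The homomorphism $r_*\colon G\to\pi_1(S,rf(x))$ is injective on $P$ and maps $Q$ into $\langle\gamma\rangle$. It therefore embeds $P\cap Q$ in $\langle\gamma\rangle\cong\mathbb Z$. Also, $P\cap Q$ contains $f_*[\alpha]\ne1$. Thus $P\cap Q=\langle c\rangle$, where $r_*(c)=\gamma^m$ and $m\neq0$. Since $m[\gamma]\ne0$ in $H_1(S)$, the class of $c$ is nonzero in $H_1(P)$ and in $H_1(Q)$.

The closed surface $\Sigma$ is two-sided in $W$, hence orientable. Since $Q\neq1$ and $\Gamma$ contains no $\mathbb Z^2$, the group $Q$ is a surface group. Suppose it is not quasiconvex. By (F3), a finite-index subgroup $Q_0\le Q$ is normal in a finite-index subgroup $G_0\le\Gamma$. Then $P\cap Q_0$ has finite index in $\langle c\rangle$ and is normal in the surface group $P\cap G_0$. This is impossible, because a surface group has no infinite cyclic normal subgroup. ∎

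### Gluing the surfaces

By a *book* we mean a complex $X=S_1\cup_cS_2$ obtained from two closed orientable surfaces of genus at least 2 by identifying a nonseparating simple closed curve in $S_1$ homeomorphically with one in $S_2$.

**Lemma 2.** *There is a book $X$ such that $\pi_1X$ is isomorphic to a quasiconvex subgroup of $\Gamma$.*

*Proof.* Take $P,Q,c$ from Lemma 1 and $E$ from (F6). By (F5), there are finite-index subgroups $\pi_1S_1\le P$ and $\pi_1S_2\le Q$ that contain $c$ and miss $E$, with $c$ represented by a simple loop in each $S_i$. These loops are homologically nontrivial by Lemma 1, so they are nonseparating. Gluing along them gives a book $X$ with
$$\pi_1X=\pi_1S_1*_{\langle c\rangle}\pi_1S_2 .$$
By (F6), this group embeds in $\Gamma$ with quasiconvex image. ∎

### Torsion in covers of a book

**Lemma 3.** *Let $A=\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_k$. Every book $X$ has a connected cover $Z$ of degree $2(n_1+\dots+n_k)$ with $\operatorname{Tor}H_1(Z)\cong A$.*

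*Proof.* Orient $c$, $S_1$ and $S_2$. Cut $S_1$ and $S_2$ along $c$ to get connected surfaces $U$ and $V$ of positive genus. Each is bounded by two copies of $c$. Call these its *input* and *output*, so that the oriented boundary is the output minus the input.

Let $V_n$ be the connected $n$-fold cyclic cover of $V$ defined by intersection number mod $n$ with a nonseparating simple closed curve in the interior of $V$. The boundary of $V$ misses this curve. So $V_n$ has $n$ inputs and $n$ outputs, each mapping homeomorphically to $c$.

Take disjoint sets $B_1,B_1',\dots,B_k,B_k'$ of copies of the circle $c$, with $|B_i|=|B_i'|=n_i$. Put $B_0=B_1'\cup\dots\cup B_k'$. Build $Z$ by attaching surfaces to these circles as follows.

* For each $i=0,\dots,k$, order $B_i$ cyclically. For each circle in $B_i$, attach a copy of $U$ with that circle as input and the next circle as output.
* For each $i=1,\dots,k$, attach two copies of $V_{n_i}$. One has inputs $B_i'$ and outputs $B_i$. The other has inputs $B_i$ and outputs $B_i'$.

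Each circle receives exactly one input and one output lying over $U$, and exactly one input and one output lying over $V$. So the natural map $Z\to X$ is a covering. Its degree is the number of circles, which is $2(n_1+\dots+n_k)$. The space $Z$ is connected, because the copies of $U$ join all the circles within each of $B_0,\dots,B_k$, and $V_{n_i}$ joins $B_i$ to $B_0$.

Let $L\subset Z$ be the union of the circles, and let $Y$ run over the attached surfaces. By excision, the exact sequence of the pair $(Z,L)$ reads
$$\bigoplus_Y H_2(Y,\partial Y)\xrightarrow{\ \partial\ }H_1(L)\longrightarrow H_1(Z)\longrightarrow\bigoplus_YH_1(Y,\partial Y).$$
The last group is torsion-free, since $H_1(Y,\partial Y)\cong H^1(Y)$. Hence $\operatorname{Tor}H_1(Z)\cong\operatorname{Tor}(\operatorname{coker}\partial)$.

The group $\operatorname{coker}\partial$ has one generator for each circle. It has one relation for each $Y$, which says that the sum of the inputs equals the sum of the outputs. The copies of $U$ identify all circles of $B_i$ with a single generator $x_i$, for $i=0,\dots,k$. Both copies of $V_{n_i}$ then give the relation $n_ix_i=n_ix_0$. So, as an abelian group,
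$$\operatorname{coker}\partial=\langle x_0,\dots,x_k\mid n_i(x_i-x_0)=0,\ 1\le i\le k\rangle\cong\mathbb Z\oplus A .\qquad ∎$$

### Proof of the Theorem

Take $\pi_1X\le\Gamma$ from Lemma 2. By (F1), there are a finite-index subgroup $\Gamma_0\le\Gamma$ and a retraction $\rho\colon\Gamma_0\to\pi_1X$. Put $M_0=\mathbb H^3/\Gamma_0$.

Given $A$, take $Z\to X$ from Lemma 3. Let $N\to M_0$ be the cover with $\pi_1N=\rho^{-1}(\pi_1Z)$. Its degree is $[\pi_1X:\pi_1Z]=2(n_1+\dots+n_k)$. The map $\rho$ restricts to a retraction $\pi_1N\to\pi_1Z$, so $H_1(Z)$ is a direct summand of $H_1(N)$. Taking torsion subgroups, $A\cong\operatorname{Tor}H_1(Z)$ is a direct summand of $\operatorname{Tor}H_1(N)$. ∎

## Appendix: proof of (F6)

This is the usual broken-geodesic argument. Fix a Cayley graph of $\Gamma$ with word metric $d$. Write $|g|=d(1,g)$ and
$$(g\mid h)=\tfrac12\bigl(|g|+|h|-|g^{-1}h|\bigr).$$
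By hyperbolicity, there is $\delta>0$ such that geodesics from $1$ to $g$ and from $1$ to $h$ stay $\delta$-close up to time $(g\mid h)$, and such that
$$\min\{(g\mid w),(w\mid h)\}\le(g\mid h)+\delta\qquad\text{for all }g,h,w\in\Gamma. \tag{1}$$
Let $\kappa$ be a quasiconvexity constant for both $P$ and $Q$.

*Bounded cancellation.* Let $T$ be the set of elements within $\kappa+\delta$ of both $P$ and $Q$. Each $x\in T$ can be written as $x=pa=qb$, with $p\in P$, $q\in Q$ and $|a|,|b|\le\kappa+\delta$. If $x'=p'a=q'b$ has the same pair $(a,b)$, then $x'x^{-1}=p'p^{-1}=q'q^{-1}\in C$. So $T$ lies in finitely many cosets $Cx$, and there is $D\geq 1$ such that $T$ lies within $D-1$ of $C$.

Call $h$ *minimal* if it is a shortest element of $Ch$. We claim that
$$(g\mid h)\le D\quad\text{if one of $g,h$ is in $P$, the other is in $Q$, and $h$ is minimal.} \tag{2}$$
Indeed, let $x$ be the vertex at distance $\lfloor(g\mid h)\rfloor$ from $1$ on a geodesic from $1$ to $h$. Then $x\in T$, so $d(z,x)\le D-1$ for some $z\in C$. Minimality gives
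$$|h|\le d(z,h)\le D-1+|h|-|x|.$$
Hence $|x|\le D-1$, which proves (2).

*Reduced words are long.* Put $K=D+\delta$. Let $E$ consist of the elements of $(P\cup Q)\setminus C$ of length at most $4K$, and let $P',Q'$ be as in (F6).

Every element of $P'*_CQ'$ outside $C$ is a product $g_1\cdots g_m$, with $m\ge1$, whose letters lie alternately in $P'\setminus C$ and $Q'\setminus C$. Working from right to left and moving factors in $C$ into the preceding letter, we may assume that $g_2,\dots,g_m$ are minimal. Every letter has length greater than $4K$. Put $w_0=1$ and $w_i=g_1\cdots g_i\in\Gamma$.

We show by induction that $(w_{i-1}^{-1}\mid g_i)\le K$. This is clear for $i=1$. If it holds for some $i<m$, then
$$(g_i^{-1}\mid w_i^{-1})=|g_i|-(w_{i-1}^{-1}\mid g_i)>K.$$
On the other hand, (1) and (2) give
$$\min\{(g_i^{-1}\mid w_i^{-1}),(w_i^{-1}\mid g_{i+1})\}\le(g_i^{-1}\mid g_{i+1})+\delta\le K .$$
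Hence $(w_i^{-1}\mid g_{i+1})\le K$, completing the induction.

It follows that $|w_i|\ge|w_{i-1}|+|g_i|-2K$ for each $i$, and so
$$|w_m|\ge\tfrac12\bigl(|g_1|+\dots+|g_m|\bigr)>0 .$$
Thus $P'*_CQ'\to\Gamma$ is injective. Since $P'$ and $Q'$ are finitely generated and undistorted, the same inequality shows that the image is undistorted, hence quasiconvex. ∎

## References

[Ag] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045–1087.

[AF] D. Ascari and J. Fruchter, *Virtual homological torsion in graphs of free groups with cyclic edge groups*, arXiv:2505.20960.

[BC] M. Baker and D. Cooper, *A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds*, J. Topol. 1 (2008), 603–642.

[BW] N. Bergeron and D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012), 843–859.

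[Bo] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986), 71–158.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CG] M. Chu and D. Groves, *Prescribed virtual homological torsion of 3-manifolds*, J. Inst. Math. Jussieu 22 (2023); arXiv:2010.04271.

[Gi] R. Gitik, *Ping-pong on negatively curved groups*, J. Algebra 217 (1999), 65–72.

[HW] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008), 1551–1620.

[He] J. Hempel, *3-Manifolds*, Ann. of Math. Studies 86, Princeton University Press, 1976.

[KM] J. Kahn and V. Markovic, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012), 1127–1190.

[KW] J. Kahn and A. Wright, *Nearly Fuchsian surface subgroups of finite covolume Kleinian groups*, Duke Math. J. 170 (2021), 503–573.

[LS] Y. Liu and H. Sun, *Virtual 1-domination of 3-manifolds*, Compos. Math. 154 (2018), 621–639.

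[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. (2) 17 (1978), 555–565; correction, 32 (1985), 217–220.

[Su] H. Sun, *Virtual homological torsion of closed hyperbolic 3-manifolds*, J. Differential Geom. 100 (2015), 547–583; arXiv:1309.1511.

[Th] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1981.
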